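\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}
\newcommand{\Rev}{\mbox{\sc Rev}}
\newcommand{\DRev}{\mbox{\sc DRev}}
\newcommand{\BSRev}{\mbox{\sc BSRev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1:}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{\textbf{\large Deterministic Multidimensional Mechanisms:\\
an equivalence between many-object and sequential-screening models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist sells $n$ objects to a buyer whose additive values lie in $[0,1]$ and are independent conditional on a latent state. We show that the optimal revenue equals the value of a sequential-screening problem over states, and is earned by a deterministic mechanism, up to an error of $5n^{3/4}(1+I)^{1/4}$. Here $I$ is the mutual information between the state and the values. The order of this error is tight. We then obtain three results: (i) for every exchangeable prior, a deterministic menu of quota plans is optimal up to $5n^{3/4}$; (ii) for some exchangeable priors, deterministic mechanisms earn $\exp(\Omega(n^{1/3}))$ times as much as bundle-size pricing, which answers a question of Babaioff, Dobzinski and Kupfer; and (iii) with several buyers, the optimal revenue is asymptotically that of $n$ Myerson auctions with state-dependent virtual values.
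\end{abstract}

\section{Introduction}

We consider a seller with many indivisible objects and a buyer whose values for them are additive, private and correlated. Two basic questions about this model are open. What is the optimal mechanism? When can the seller do without lotteries? We answer both, up to an error that is a vanishing fraction of the number of objects, for a large class of priors.

The class consists of priors under which values are independent conditional on a latent state. The state may be the buyer's income, her market segment, or a vector of taste factors. It may shift the distribution of each value in an arbitrary way, and the seller does not observe it. No regularity, symmetry or single-crossing condition is imposed.

Our main result, Theorem~\ref{th:main}, is an equivalence with a {\sl reduced model}. In that model the buyer reports only her state. The seller then observes the quantile of each of her values and allocates each object by a monotone rule. The value of the reduced model is an upper bound on the revenue of every mechanism, and a deterministic mechanism comes within $5n^{3/4}(1+I)^{1/4}$ of it. Here $I$ is the information that the values carry about the state. Thus, lotteries add $o(n)$ to revenue whenever $I=o(n)$. This allows the number of states to be $\exp(o(n))$. Theorem~\ref{th:sharp} shows that the order of the error is tight and that the condition $I=o(n)$ cannot be dropped.

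There are three applications.

The first concerns exchangeable priors. Bikhchandani and Mishra (2022) show that such a prior makes the sale of heterogeneous objects equivalent to the sale of identical objects with decreasing marginal values. Optimal mechanisms in both of their models may be stochastic, and they note that general conditions for a deterministic optimum are unknown. We show that with many heterogeneous objects, exchangeability alone makes a deterministic mechanism nearly optimal.

The second shows that this mechanism must treat ex ante symmetric objects asymmetrically. Symmetric deterministic mechanisms, which price a bundle by its size, can lose a constant amount per object. They can also lose a factor that is exponential in $n^{1/3}$. Babaioff, Dobzinski and Kupfer (2023) asked whether the factor is bounded by a constant.

The third extends the equivalence to several buyers and solves the reduced model when there are finitely many states and values. Each object goes to the buyer with the highest positive ironed virtual value. The objects are linked only through one multiplier for each buyer and each pair of her states. When states are ordered and regular, the solution is in closed form.

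\medskip

The proof rests on two observations. Conditional independence makes the allocation probability of each object, given the state, monotone in the value of that object. A monotone rule is a lottery over thresholds, and with many objects the thresholds can be drawn once and announced. The difficulty is that a buyer who misreports her state can also choose which objects to take. We control all such deviations at once with usage caps, one for each state that she might be in.

The closest earlier work is Armstrong (1999) and Bakos and Brynjolfsson (1999). They show that two-part tariffs or pure bundling are asymptotically optimal for independent values. Armstrong also treats correlation through a common multiplicative taste parameter. Our caps descend from the quotas of Jackson and Sonnenschein (2007), which Ball and Kattwinkel (2023) analyze by optimal transport. Those quotas hold an agent to a known distribution, whereas our buyer's distribution is private and must be screened. The reduced model is a multi-object version of sequential screening (Courty and Li, 2000) with observable orthogonalized shocks (Es\H{o} and Szentes, 2007), to which a monotonicity constraint is added.

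Lotteries can raise revenue with two objects (Manelli and Vincent, 2006; Hart and Reny, 2015). With correlated values they can raise it by an unbounded factor (Briest et al., 2015; Hart and Nisan, 2019). Hart and Nisan (2017) pose the performance of deterministic mechanisms as an open problem. Constant-factor guarantees are known for independent values (Babaioff et al., 2020; Giannakopoulos and Hahn, 2026) and for special forms of dependence (Bateni et al., 2015; Cai and Oikonomou, 2021). Exact optimality for every $n$ is known for particular priors, most recently the uniform one (arXiv:2612.34781). The purification theorem of Chen et al.\ (2019) uses the types of other agents and does not apply to a single buyer.

Section~\ref{se:model} sets out the two models and Section~\ref{se:eq} states the equivalence. Section~\ref{se:apps} contains the applications, and Section~\ref{se:disc} discusses what remains open. Proofs are in the appendix.

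\section{The many-object model}\label{se:model}

The set of objects is $N=\{1,\ldots,n\}$. The buyer's type $v\in[0,1]^n$ has distribution $F$, and she values a bundle $S$ at $v(S):=\sum_{i\in S}v_i$. The seller has no costs.

A {\bf mechanism} is a pair of Borel maps $q:[0,1]^n\to[0,1]^n$ and $t:[0,1]^n\to\mathbb R$. Let $u(v):=v\cdot q(v)-t(v)$. The mechanism is incentive compatible (IC) if $u(v)\ge v\cdot q(v')-t(v')$ for all $v,v'$. It is individually rational (IR) if $u\ge0$. It is {\bf deterministic} if $q$ takes values in $\{0,1\}^n$. Let $\Rev(F)$ be the supremum of $\E\,t(v)$ over IC and IR mechanisms, and let $\DRev(F)$ be the supremum over the deterministic ones.

\subsection{Latent States}

\begin{defn}
A {\bf representation} of $F$ consists of a Polish space $\Omega$, a distribution $\pi$ on $\Omega$, and Borel maps $x_i:\Omega\times[0,1]\to[0,1]$ that are nondecreasing in the second argument, such that
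\[
v=x(\om,z):=\big(x_1(\om,z_1),\ldots,x_n(\om,z_n)\big)
\]
has distribution $F$. Here the {\bf state} $\om\sim\pi$ and the uniform {\bf quantiles} $z_1,\ldots,z_n$ are independent. The {\bf information} of the representation is the mutual information $I:=I(v;\om)$.
\end{defn}

Information is measured in nats. For a discrete state, $I$ is at most the entropy $H(\om)$, and hence at most $\ln|\Omega|$. Every prior has a representation, since we may take $\om=v$. The infimum of $I$ over representations is the $n$-variable form of the common information of Wyner (1975). The buyer need not observe $\om$.

\subsection{The Reduced Model}

Fix a representation. Let $a_i(\om,z)\in[0,1]$ be the probability that a buyer who reports state $\om$ receives object $i$ when its quantile is $z$. A buyer in state $\om'$ values this allocation at
\[
\langle x(\om'),a(\om)\rangle:=\sum_{i=1}^n\int_0^1x_i(\om',z)\,a_i(\om,z)\,dz .
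\]

\begin{defn}
A {\bf reduced mechanism} consists of Borel maps $a_i$, nondecreasing in $z$, and a Borel fee $T:\Omega\to\mathbb R$ such that
\begin{equation}\label{eq:ric}
U(\om'):=\langle x(\om'),a(\om')\rangle-T(\om')\ \ge\ \max\big\{0,\ \langle x(\om'),a(\om)\rangle-T(\om)\big\}\qquad\forall\,\om,\om' .
\end{equation}
The supremum of $\E\,T(\om)$ over reduced mechanisms is denoted by $V$.
\end{defn}

The reduced model has one incentive constraint for each pair of states, however large $n$ is. It is a relaxation of the many-object model.

\begin{lemma}\label{le:up}
For every representation of $F$, $\Rev(F)\le V$.
\end{lemma}

\section{An Equivalence Between the Two Models}\label{se:eq}

The relaxation is nearly exact, even if the seller may not randomize.

\begin{theorem}\label{th:main}
For every prior $F$ on $[0,1]^n$ and every representation of $F$,
\[
V-5\,n^{3/4}(1+I)^{1/4}\ \le\ \DRev(F)\ \le\ \Rev(F)\ \le\ V .
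\]
\end{theorem}

With countably many states, the mechanism is a menu with one plan for each state. To build plan $\om$, the seller draws a threshold $\tau_i(\om)$ for each object from the distribution function $a_i(\om,\cdot)$. The draw is made once, before the menu is posted. A buyer in state $\om$ is meant to take the objects whose quantiles exceed these thresholds.

For each state $\om'$, the plan has a meter on which object $i$ counts for $x_i(\om',\tau_i(\om))$. The meter is capped slightly above the reading expected from the intended buyer. The buyer pays a fee close to $T(\om)$, takes any bundle, and pays for her largest excess over a cap. Meter $\om'$ ensures that a buyer in state $\om'$ can do little better than to take the objects above the same thresholds. This is the deviation that (\ref{eq:ric}) rules out. Finally, all prices are discounted by a small common factor.

Conditional independence need only hold approximately. Let $W(F,G)$ be the minimum of $\E\|v-\tilde v\|_1$ over couplings of $v\sim F$ and $\tilde v\sim G$.

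\begin{cor}\label{co:rob}
If $G$ has a representation with information $I$, then for every prior $F$,
\[
\Rev(F)-\DRev(F)\ \le\ 4\sqrt{n\,W(F,G)}+5\,n^{3/4}(1+I)^{1/4}.
\]
\end{cor}

For example, suppose that $\om\in[0,1]^d$ and that each $x_i$ is $L$-Lipschitz in $\om$ in the maximum norm. Rounding each coordinate of $\om$ to a multiple of $1/\lceil\sqrt n\,\rceil$ gives $W\le L\sqrt n$ and $I\le d\ln(\sqrt n+2)$. For fixed $d$ and $L$, lotteries therefore add $O(n^{3/4}(\ln n)^{1/4})$ in every such factor model.

Next, we show that neither the error term nor the hypothesis can be much improved.

\begin{theorem}\label{th:sharp} Let $n$ be even.
\begin{itemize}
\item[(i)] Suppose that $n\ge2^{28}$, that $K\ge2$ is even, and that $K^4\ln(K+1)\le n$. There is a prior with a representation such that $I\le5n/K^4$ and
\[
V-\Rev(F)\ \ge\ \frac{n}{64K}\ \ge\ \frac{n^{3/4}(1+I)^{1/4}}{101}.
\]
\item[(ii)] There is a prior with $\Rev(F)-\DRev(F)\ge n/32-o(n)$. Under this prior the objects form $n/2$ pairs, and the pairs are i.i.d.\ conditional on a binary variable.
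\end{itemize}
\end{theorem}

As $K$ varies, the bound on $I$ in part (i) ranges from order $\ln n$ to order $n$. The prior in part (ii) has $2^{n/2+1}$ types, so it has a representation with $I=O(n)$. It also shows that independence across objects cannot be weakened to independence across pairs of objects.

\section{Applications}\label{se:apps}

\subsection{Exchangeable Priors}\label{se:ex}

A prior is {\bf exchangeable} if it is invariant under permutations of the objects. Let $v^\downarrow$ be the decreasing rearrangement of $v$. In the associated {\bf identical-objects model}, the buyer's marginal values are $v^\downarrow$ and an allocation must satisfy $q_1\ge\cdots\ge q_n$. Let $\Rev^{\rm id}(F)$ be its optimal revenue. Bikhchandani and Mishra (2022, Theorem~2) prove that $\Rev(F)=\Rev^{\rm id}(F)$ for exchangeable priors with a density.

A {\bf nested-quota plan} consists of a flat fee and integers $r_1\le\cdots\le r_n$. It lets the buyer take any bundle that contains at most $r_j$ of the objects $1,\ldots,j$, for every $j$. With exchangeability, the caps behind Theorem~\ref{th:main} can be replaced by such quotas, and no information term is needed.

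\begin{theorem}\label{th:ex}
For every exchangeable prior $F$ on $[0,1]^n$,
\[
\Rev^{\rm id}(F)-5n^{3/4}\ \le\ \DRev(F)\ \le\ \Rev(F)\ \le\ \Rev^{\rm id}(F).
\]
The first inequality remains true if $\DRev$ is restricted to finite menus of nested-quota plans.
\end{theorem}

Thus, {\sl stochastic} mechanisms for identical objects are asymptotically equivalent to {\sl deterministic} mechanisms for heterogeneous objects. The buyer's favorite objects carry random labels, and the quotas use this randomness in place of the seller's lottery.

\subsection{Bundle-size Pricing}\label{se:bs}

The symmetric deterministic mechanisms of Bikhchandani and Mishra (2022) price a bundle by its size. Chu, Leslie and Sorensen (2011) find that this form of pricing performs well numerically. Let $\BSRev(F)$ be the highest revenue it can earn. Babaioff, Nisan and Rubinstein (2018) give symmetric examples with two and three objects in which $\BSRev<\DRev$. We show that the gap can be very large.

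\begin{theorem}\label{th:bs}\
\begin{itemize}
\item[(i)] For even $n$, there is an exchangeable prior with $\DRev(F)-\BSRev(F)\ge n/36-5n^{3/4}$.
\item[(ii)] Let $n\ge5$ and $d:=\lfloor(n/5)^{1/3}\rfloor$. There is a finite mixture $F$ of i.i.d.\ priors with
\[
\frac{\DRev(F)}{\BSRev(F)}\ \ge\ \frac{(3/2)^d}{16\,d\,n^2}.
\]
\end{itemize}
\end{theorem}

By part (i), the asymmetry of the plans in Theorem~\ref{th:ex} is unavoidable. By part (ii), under exchangeability bundle-size pricing does not guarantee a constant fraction of the optimal deterministic revenue, or even an inverse-polynomial one. The proof of part (ii) separates types by scale, as in Briest et al.\ (2015) and Hart and Nisan (2019).

\subsection{Optimal Auctions}\label{se:auc}

Now let there be $B$ independent buyers and one unit of each object. The prior of buyer $b$ has a representation $(\Omega^b,\pi^b,x^b)$ with finitely many states, each of positive probability. In each state, $v_i^b$ takes finitely many values. Let $H$ be the largest entropy among the $\pi^b$. Let $\Rev$ be the optimal revenue over Bayesian IC and interim IR auctions.

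A {\bf flow} for buyer $b$ is a matrix $\lambda^b\ge0$ on $\Omega^b\times\Omega^b$ such that
\[
\sum_{\om}\big[\lambda^b(\om',\om)-\lambda^b(\om,\om')\big]\le\pi^b(\om')\qquad\forall\,\om'.
\]
It defines the virtual values
\begin{equation}\label{eq:vv}
\varphi_i^b(\om,z):=x_i^b(\om,z)-\sum_{\om'}\frac{\lambda^b(\om',\om)}{\pi^b(\om)}\big[x_i^b(\om',z)-x_i^b(\om,z)\big].
\end{equation}
These are analogous to the virtual values of Cai, Devanur and Weinberg (2016), with flows between states in place of flows between types. Let $\bar\varphi^b_i(\om,\cdot)$ be the ironed virtual value, that is, the derivative of the greatest convex minorant of $z\mapsto\int_0^z\varphi_i^b(\om,y)\,dy$. Define
\[
V^*:=\inf_{\lambda^1,\ldots,\lambda^B}\ \sum_{i=1}^n\E\Big[\max\big\{0,\ \bar\varphi_i^1(\om^1,z_i^1),\ldots,\bar\varphi_i^B(\om^B,z_i^B)\big\}\Big].
\]

\begin{theorem}\label{th:auc}
In this setting,
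\[
V^*-3\sqrt B\,n^{3/4}(1+H)^{1/4}\ \le\ \Rev\ \le\ V^*.
\]
If $B=1$, then $V^*=V$.
\end{theorem}

Each term in $V^*$ is the ironed virtual surplus of a one-object auction. The minimization is over $\sum_b|\Omega^b|^2$ numbers, regardless of $n$. With ordered states it can be carried out explicitly.

\begin{cor}\label{co:ord}
Suppose that $\Omega^b=\{1,\ldots,m_b\}$ and that $x_i^b(k,z)$ is nondecreasing in $k$. Let
\[
\varphi_i^b(k,z)=x_i^b(k,z)-\frac{\Pr[\om^b>k]}{\pi^b(k)}\big[x_i^b(k+1,z)-x_i^b(k,z)\big],
\]
where the second term is zero for $k=m_b$. If every $\varphi_i^b$ is nondecreasing in $k$ and in $z$, then $V^*=\sum_i\E\max\{0,\varphi_i^1,\ldots,\varphi_i^B\}$.
\end{cor}

\section{Discussion}\label{se:disc}

Theorems~\ref{th:main} and \ref{th:sharp} indicate where the difficulty of selling many objects lies. Independent noise in the values can be removed at a vanishing cost per object. What remains is the screening of the latent state, and for this purpose thresholds do as well as lotteries.

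The upper bounds on the value of lotteries are additive. They are informative when revenue is of order $n$, and they are consistent with the unbounded ratios of Hart and Nisan (2019).

Two questions are left open. First, we have determined the worst-case order of $V-\DRev$, but not that of $\Rev-\DRev$, which may be smaller when $I=o(n)$. Second, the auction in Theorem~\ref{th:auc} is stochastic and Bayesian IC. We do not know whether there is a similar formula for dominant-strategy auctions.

\appendix
\section{Omitted Proofs}

We use the following known results.
\begin{itemize}
\item[(R1)] (Hoeffding, 1963.) If $X$ is a sum of $n$ independent variables in $[0,1]$, then $\Pr[X-\E X\ge y]\le e^{-2y^2/n}$ for $y\ge0$.
\item[(R2)] (Marton, 1986; see Boucheron, Lugosi and Massart, 2013, Chapter 8.) If $\nu$ is a product distribution on $[0,1]^n$ and $\mu$ is any distribution, then $W(\mu,\nu)\le\sqrt{n\,{\rm KL}(\mu\|\nu)/2}$.
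\item[(R3)] (Li and El Gamal, 2018, Theorem 1, converted to nats.) Let $v,\om$ take values in Polish spaces, with $I=I(v;\om)<\infty$. There is a random variable $\zeta$, independent of $v$, such that $\om$ is a function of $(v,\zeta)$ and
\[
J:=I(v;\zeta\,|\,\om)\le\ln(1+I/\ln2)+4\ln2 .
\]
Conditional on $\zeta$, the variable $\om$ is discrete, and $H(\om\,|\,\zeta)=I+J$.
\item[(R4)] (Hart and Nisan, 2025.) $|\sqrt{\Rev(F)}-\sqrt{\Rev(G)}|\le\sqrt{W(F,G)}$. On $[0,1]^n$ this gives $|\Rev(F)-\Rev(G)|\le2\sqrt{nW(F,G)}$.
\end{itemize}

\subsection{Proofs of Section \ref{se:model}}

\pf{Lemma \ref{le:up}} Let $(q,t)$ be IC and IR. Define
\[
a_i(\om,z_i):=\int q_i(x(\om,z))\,dz_{-i},\qquad T(\om):=\int t(x(\om,z))\,dz .
\]
By IC, $q_i$ is nondecreasing in $v_i$ when $v_{-i}$ is fixed. Hence $a_i$ is nondecreasing in $z_i$. By IC and IR, for every $z$,
\[
u(x(\om',z))\ge\max\big\{0,\ x(\om',z)\cdot q(x(\om,z))-t(x(\om,z))\big\}.
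\]
Integrating over $z$ gives (\ref{eq:ric}). Finally, $\E\,T(\om)=\E\,t(v)$.\qed

\subsection{Proofs of Section \ref{se:eq}}

The first lemma is a version of the discounting argument due to Nisan (see Balcan et al., 2008; Hart and Nisan, 2025).

\begin{lemma}\label{le:disc}
Let $P:2^N\to\mathbb R\cup\{\infty\}$ satisfy $P(\emptyset)\le0$. Let a bundle $S^\circ$ and numbers $T^\circ$ and $e\ge0$ be jointly distributed with $v\sim F$, with
\[
T^\circ\ge P(S^\circ),\qquad v(S^\circ)-T^\circ\ge\max_S\,[v(S)-P(S)]-e .
\]
If $R\le\min\{n,\E\,T^\circ\}$, then $\DRev(F)\ge R-2\sqrt{n\,\E e}$.
\end{lemma}

\noindent{\sc Proof:} We may assume that $\E e<n$, since otherwise the bound is negative. Post the prices $(1-\eta)P$, where $0<\eta<1$. Let $S^*$ be the buyer's choice. Then
\begin{align*}
v(S^*)-(1-\eta)P(S^*)&\ge v(S^\circ)-(1-\eta)T^\circ,\\
v(S^*)-P(S^*)&\le v(S^\circ)-T^\circ+e .
\end{align*}
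Subtracting gives $P(S^*)\ge T^\circ-e/\eta$. Revenue is therefore at least
\[
(1-\eta)(R-\E e/\eta)\ \ge\ R-\eta n-\E e/\eta .
\]
Take $\eta=\sqrt{\E e/n}$, or let $\eta\to0$ if $\E e=0$.\qed

\medskip
Next, we construct the plans. Let $\Omega$ be countable, with $\pi>0$ and entropy $H<\infty$, and let $(a,T)$ be a reduced mechanism. Draw $\theta_1,\ldots,\theta_n$ independently and uniformly from $[0,1]$. Define
\[
\tau_i(\om):=\inf\{z:a_i(\om,z)\ge\theta_i\},\qquad S(\om,z):=\{i:z_i>\tau_i(\om)\},
\]
with $\inf\emptyset=1$. Since $a_i$ is monotone,
\begin{equation}\label{eq:tau}
\Pr\nolimits_\theta[z_i>\tau_i(\om)]=a_i(\om,z_i)\qquad\mbox{for all but countably many }z_i .
\end{equation}
The meter weights, caps, allowances and excess charges are
\begin{align*}
p_i(\om,\om')&:=x_i(\om',\tau_i(\om)),\\
\kappa(\om,\om')&:=\E_\theta\sum_ip_i(\om,\om')\,(1-\tau_i(\om)),\\
s(\om)&:=\sqrt{(n/2)\ln(1/\pi(\om))},\\
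O(\om,S)&:=\sup_{\om'}\Big(\sum_{i\in S}p_i(\om,\om')-\kappa(\om,\om')-s(\om')\Big)^+ .
\end{align*}
Only $\tau$, $S(\om,z)$, $p$ and $O$ depend on $\theta$. By Jensen's inequality, $2\,\E s(\om)\le\sqrt{2nH}$.

\begin{lemma}\label{le:key}
There is a function $M(\om',z,\theta)\ge0$ such that, for all $\om,\om',z,\theta$ and $S$,
\begin{equation}\label{eq:key}
\sum_{i\in S}x_i(\om',z_i)-\big[T(\om)+s(\om)+O(\om,S)\big]\ \le\ U(\om')+s(\om')+M(\om',z,\theta).
\end{equation}
Moreover, if $z$ and $\theta$ are independent and uniform, then for every $\om$,
\[
\E\,M(\om,z,\theta)\le0.63\sqrt n,\qquad\E\,O(\om,S(\om,z))\le0.63\sqrt n .
\]
\end{lemma}

\noindent{\sc Proof:} Suppose that for each $\om$, the variable $X_\om$ is a sum of $n$ independent terms in $[0,1]$. No assumption is made on the dependence across $\om$. By (R1), for $y\ge0$,
\[
\Pr[X_\om-\E X_\om\ge s(\om)+y]\le\pi(\om)\,e^{-2y^2/n}.
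\]
Summing over $\om$ and integrating over $y$,
\begin{equation}\label{eq:max}
\E\sup_\om\big(X_\om-\E X_\om-s(\om)\big)^+\le\int_0^\infty e^{-2y^2/n}dy<0.63\sqrt n .
\end{equation}

For fixed $\om$, the sum $\sum_ip_i(\om,\om')1\{z_i>\tau_i(\om)\}$ has mean $\kappa(\om,\om')$. Its $i$th term depends only on $(z_i,\theta_i)$. Applying (\ref{eq:max}) to these sums, indexed by $\om'$, gives the bound on $O$.

Now fix $\om'$ and let $X_\om:=\sum_i(x_i(\om',z_i)-p_i(\om,\om'))^+$. Since $x_i(\om',\cdot)$ is nondecreasing, the $i$th term equals $(x_i(\om',z_i)-p_i(\om,\om'))1\{z_i>\tau_i(\om)\}$. By (\ref{eq:tau}),
\[
\E X_\om=\langle x(\om'),a(\om)\rangle-\kappa(\om,\om').
\]
Let $M:=\sup_\om(X_\om-\E X_\om-s(\om))^+$. Then (\ref{eq:max}) bounds $\E M$. For every $S$,
\begin{align*}
\sum_{i\in S}x_i(\om',z_i)&\le X_\om+\sum_{i\in S}p_i(\om,\om')\\
&\le\big[\E X_\om+s(\om)+M\big]+\big[\kappa(\om,\om')+s(\om')+O(\om,S)\big]\\
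&=\langle x(\om'),a(\om)\rangle+s(\om)+s(\om')+M+O(\om,S).
\end{align*}
Subtract $T(\om)+s(\om)+O(\om,S)$ and use (\ref{eq:ric}).\qed

\begin{lemma}\label{le:count}
In the same setting, let $\tilde v=x(\om,z)$ be jointly distributed with $v\sim F$, and let $\delta:=\E\|v-\tilde v\|_1$. Then
\[
\DRev(F)\ \ge\ \E\,T(\om)-2\sqrt{n\big(\delta+\sqrt{2nH}+2\sqrt n\big)} .
\]
\end{lemma}

\noindent{\sc Proof:} Draw $\theta$ independently of $(v,\om,z)$ and set
\[
P(S):=\inf_{\hat\om}\big[T(\hat\om)+s(\hat\om)+O(\hat\om,S)\big].
\]
Replace $P(\emptyset)$ by $\min\{0,P(\emptyset)\}$. The prices are finite, because (\ref{eq:ric}) gives $-U(\om')\le T(\hat\om)\le n$ for any fixed $\om'$. Let
\[
S^\circ:=S(\om,z),\qquad T^\circ:=T(\om)+s(\om)+O(\om,S^\circ).
\]
Then $T^\circ\ge P(S^\circ)$ and $T^\circ\ge T(\om)$. By (\ref{eq:key}) and $U\ge0$,
\[
\max_S\,[\tilde v(S)-P(S)]\le U(\om)+s(\om)+M(\om,z,\theta).
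\]

Let $Y:=\tilde v(S^\circ)-\langle x(\om),a(\om)\rangle$. Conditional on $\om$, it has mean zero by (\ref{eq:tau}) and variance at most $n/4$. Hence $\E Y^-=\E|Y|/2\le\sqrt n/4$. Also,
\[
\tilde v(S^\circ)-T^\circ=U(\om)+Y-s(\om)-O(\om,S^\circ).
\]
Replacing $\tilde v$ by $v$ changes the difference between the values of two bundles by at most $\|v-\tilde v\|_1$. For each $\theta$, Lemma~\ref{le:disc} therefore applies with $R=\E\,T(\om)$ and
\[
e:=\|v-\tilde v\|_1+2s(\om)+M(\om,z,\theta)+O(\om,S^\circ)+Y^- .
\]
We have $\E e\le\delta+\sqrt{2nH}+2\sqrt n$. Fix a $\theta$ for which $\E[e\,|\,\theta]$ satisfies the same bound.\qed

\pf{Theorem \ref{th:main}} By Lemma~\ref{le:up}, only the first inequality needs proof. We may assume that $I<\infty$. Fix a reduced mechanism $(a,T)$, and take $\zeta$ as in (R3). Then $J\le3(1+I)$ and $H(\om\,|\,\zeta)\le4(1+I)$.

Condition on $\zeta$. The type $v$ still has distribution $F$. The state now has a countable support and some entropy $H_\zeta$. The restriction of $(a,T)$ to this support is a reduced mechanism.

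Let $\mu_{\om,\zeta}$ be the distribution of $v$ given $(\om,\zeta)$. Let $\nu_\om$ be the distribution of $v$ given $\om$ alone, which is the product distribution of $x(\om,\cdot)$. Couple $v\sim\mu_{\om,\zeta}$ optimally with $\tilde v=x(\om,z)\sim\nu_\om$, and put $\delta_\zeta:=\E[\|v-\tilde v\|_1\,|\,\zeta]$. Since $\E\,{\rm KL}(\mu_{\om,\zeta}\|\nu_\om)=J$, (R2) and Jensen's inequality give $\E\,\delta_\zeta\le\sqrt{nJ/2}$.

By Lemma~\ref{le:count}, for almost every $\zeta$,
\[
\DRev(F)\ge\E[T(\om)\,|\,\zeta]-2\sqrt{n\big(\delta_\zeta+\sqrt{2nH_\zeta}+2\sqrt n\big)} .
\]
Average over $\zeta$ and use the concavity of the square root:
\[
\DRev(F)\ge\E\,T(\om)-2\big(\sqrt{3/2}+\sqrt8+2\big)^{1/2}\,n^{3/4}(1+I)^{1/4}.
\]
The constant is less than $5$. Take the supremum over $(a,T)$.\qed

\pf{Corollary \ref{co:rob}} Couple $v\sim F$ optimally with $\tilde v\sim G$, and take any deterministic IC and IR mechanism. Let $P(S)$ be its payment for $S$, with $P(S)=\infty$ if $S$ is never allocated. Replace $P(\emptyset)$ by $\min\{0,P(\emptyset)\}$. Apply Lemma~\ref{le:disc} with $(S^\circ,T^\circ)$ equal to the outcome of $\tilde v$ and $e=\|v-\tilde v\|_1$. This gives $\DRev(F)\ge\DRev(G)-2\sqrt{nW(F,G)}$. Combine it with (R4) and with Theorem~\ref{th:main} for $G$.\qed

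\pf{Theorem \ref{th:sharp}(i)} Let $\beta:=1/K^2$. A state is a pair $(k,c)$. The level $k\in\{0,\ldots,K\}$ has scale $w_k:=(K+k)/(2K)$, and the probability of a level at least $k$ is $1/(2w_k)$. If $k$ is even, $c=0\in\mathbb R^n$. If $k$ is odd, $c$ is uniform on the vectors in $\{-1,1\}^n$ with sum zero. Given the state, $v_i=w_ky_i$, where the $y_i$ are independent Bernoulli variables with means $1/2+\beta c_i$.

Each $y_i$ has relative entropy at most $4\beta^2$ with respect to a fair coin. Hence $I\le\ln(K+1)+4\beta^2n\le5n/K^4$. It follows that $1+I\le6n/K^4$, which gives the second inequality in the statement.

\smallskip\noindent{\sc Step 1:} $V\ge n/4+n/(32K)$.

Let $Q_{-1}:=0$, let $Q_k:=1/4+k/(2K)$ for $0\le k<K$, and let $Q_K:=1$. Put $\Delta_k:=Q_k-Q_{k-1}\ge1/(2K)$ and $\gamma:=n/(8K^2)$. Define
\[
a_i((k,c),z):=Q_k+\frac{c_i}4,\qquad T(k,c):=\frac n2\sum_{l=0}^kw_l\Delta_l+\gamma\lceil k/2\rceil .
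\]
As $K$ is even, $a_i\in[0,1]$. State $(k,c)$ values the allocation of state $(j,c')$ at $w_k(nQ_j/2+\beta\,c\cdot c'/4)$. For $j<k$, its loss from reporting $(j,c')$ is
\[
\frac n2\sum_{l=j+1}^k(w_k-w_l)\Delta_l\ +\ \frac{w_k\beta}{4}(c\cdot c-c\cdot c')\ -\ \gamma\big(\lceil k/2\rceil-\lceil j/2\rceil\big).
\]
The first two terms are nonnegative. There are three cases.
\begin{itemize}
\item If $j=k-1$ and $k$ is even, the last term is zero.
\item If $j=k-1$ and $k$ is odd, then $c'=0$ and the second term is $w_k\beta n/4\ge\gamma$.
\item If $j\le k-2$, the first term is at least $(k-j-1)\gamma$, and $\lceil k/2\rceil-\lceil j/2\rceil\le k-j-1$.
\end{itemize}
For $j\ge k$, the first term is replaced by $\frac n2\sum_{l=k+1}^j(w_l-w_k)\Delta_l$, and all three terms are nonnegative. Reporting level $0$ gives a nonnegative payoff. Thus $(a,T)$ is a reduced mechanism.

The first part of $T$ has expectation $\frac n2\sum_l\Delta_l/2=n/4$. Level $K$ has probability $1/2$, so the second part has expectation at least $\gamma K/4=n/(32K)$.

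\smallskip\noindent{\sc Step 2:} $\Rev(F)\le n/4+2n^{3/4}/K$.

Let $F_0$ be the prior obtained by setting $c=0$ at all levels. In its reduced model, state $k$ values an allocation at $w_k$ times a number in $[0,n/2]$ that does not depend on $k$. This is a one-dimensional monopoly problem, in which a posted price is optimal. Its value is $\frac n2\max_kw_k/(2w_k)=n/4$. By Lemma~\ref{le:up}, $\Rev(F_0)\le n/4$.

If $c$ is replaced by a uniform $\tilde c\in\{-1,1\}^n$, the $y_i$ become independent fair coins. We can obtain $c$ from $\tilde c$ by flipping $|\sum_i\tilde c_i|/2$ randomly chosen coordinates of the majority sign. The expected number of flips is at most $\sqrt n/2$. Under the monotone coupling, each flip changes $y_i$ with probability $2\beta$. Hence $W(F,F_0)\le\beta\sqrt n$, and (R4) completes the step.

Finally, $n\ge2^{28}$ implies that $2n^{3/4}\le n/64$.\qed

\pf{Theorem \ref{th:sharp}(ii)} Let $n=2m$, and multiply all values by $4$ for convenience. With probability $1/2$ the type is $v^{\rm lo}$, whose pairs are i.i.d.\ and uniform on $\{(3/2,1),(1/2,1)\}$. Otherwise it is $v^{\rm hi}$, whose pairs are i.i.d.\ and uniform on $\{(3,0),(1,4)\}$.

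\smallskip\noindent{\sc Step 1:} $\DRev\le2m$.

Let $(q,t)$ be deterministic, IC and IR. Fix the values outside one pair, and view $u$ as a function of that pair. Let $g,h\in\{0,1\}^2$ be the allocations of the pair at $(3,2)$ and $(1,2)$, respectively. Put $A:=u(3,0)+u(1,4)-u(3,2)-u(1,2)$.

The IC constraints from $(3,0)$ to $(3,2)$ and from $(1,4)$ to $(1,2)$ give $A\ge2(h_2-g_2)$. Those from $(1,4)$ to $(3,2)$ and from $(3,0)$ to $(1,2)$ give $A\ge2(g_2-h_2)-2(g_1-h_1)$. Either $g_2\le h_2$ or $g_2-h_2=1$, and in both cases $A\ge0$. Replacing one pair at a time, we obtain $\E\,u(2v^{\rm lo})\le\E\,u(v^{\rm hi})$.

By IC and IR, $t(v^{\rm lo})\le v^{\rm lo}\cdot q(v^{\rm lo})\le u(2v^{\rm lo})$. Also, $\E\,t(v^{\rm hi})\le4m-\E\,u(v^{\rm hi})$. Averaging the two bounds completes the step.

\smallskip\noindent{\sc Step 2:} $\Rev\ge9m/4-o(m)$.

Let $r:=m^{2/3}$ and take $m$ large. For a fee of $m-3r$, the buyer may select at most $m/2+r$ pairs and receive the allocation $(1,1/2)$ in each. For $7m/2-9r$ she may have all the objects. She may also buy nothing.

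With probability $1-o(1)$, each of the two possible value pairs occurs between $m/2-r$ and $m/2+r$ times. On this event, $v^{\rm lo}$ can get a value of at least $m-2r$ from the first offer, so she pays at least $m-3r$. Type $v^{\rm hi}$ values $(1,1/2)$ at $3$ in every pair, so her payoff from the first offer is at most $m/2+6r$. Her payoff from the second is at least $m/2+7r$, so she takes it. This completes the step.

In the original units, the gap is at least $m/16-o(m)=n/32-o(n)$.\qed

\subsection{Proofs of Section \ref{se:apps}}

\pf{Theorem \ref{th:ex}} The last inequality is one direction of the equivalence of Bikhchandani and Mishra (2022). We give the argument, since $F$ need not have a density.

Average an IC and IR mechanism over all relabelings of the objects. The result $(\bar q,\bar t)$ is IC and IR and has the same revenue. Its payment and its utility $\bar u$ are invariant under permutations. For decreasing vectors $y,y'$, there is a permutation $y^\sigma$ of $y$ such that
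\[
y\cdot\bar q(y')^\downarrow-\bar t(y')=y^\sigma\cdot\bar q(y')-\bar t(y')\le\bar u(y)\le y\cdot\bar q(y)^\downarrow-\bar t(y).
\]
The last step is the rearrangement inequality. Thus $(\bar q^\downarrow,\bar t)$ is IC and IR in the identical-objects model, with the same revenue.

We turn to the first inequality. It is trivial for $n=1$, so let $n\ge2$. Write $[j]:=\{1,\ldots,j\}$.

\smallskip\noindent{\sc Step 1: Quotas.}
Let $1\ge q_1\ge\cdots\ge q_n\ge0$, and put $Q(k):=q_1+\cdots+q_k$. For $0\le j\le n$ define
\[
r_j:=\Big\lceil\max_{0\le k\le n}\big(Q(k)-k(1-j/n)\big)\Big\rceil .
\]
Then $0=r_0\le r_1\le\cdots\le r_n$. We claim that, for $0\le k\le n$,
\begin{equation}\label{eq:quota}
Q(k)\le\min_j\big[r_j+k(1-j/n)\big]\le Q(k)+2 .
\end{equation}
The left inequality holds by definition. For the right one, choose $g\in[0,1]$ with $Q(k')\le Q(k)+g(k'-k)$ for all $k'$. This is possible because $Q$ is concave with increments in $[0,1]$. Choose $j$ with $|1-j/n-g|\le1/n$. Then $Q(k')+(k-k')(1-j/n)\le Q(k)+1$ for all $k'$, and rounding up adds at most $1$.

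\smallskip\noindent{\sc Step 2: The value of a plan.}
The bundles allowed by these quotas form a laminar matroid with rank function
\[
\rho(A)=\min_j\big[r_j+|A\setminus[j]|\big].
\]
Indeed, the right side is an upper bound on the size of an allowed subset of $A$. To attain it, scan $A$ in increasing order and accept each object that fits; then take $j$ to be the last rejected object, or $0$ if there is none.

Let $A_y:=\{i:v_i>y\}$. By the greedy algorithm (Edmonds, 1971), the best allowed bundle has value $w_q(v)=\int_0^1\rho(A_y)\,dy$. Also, $q\cdot v^\downarrow=\int_0^1Q(|A_y|)\,dy$. Define
\[
D(A):=\max_j\big|\,|A\cap[j]|-|A|j/n\,\big|,\qquad\bar D(v):=\int_0^1D(A_y)\,dy .
\]
By (\ref{eq:quota}), simultaneously for all $q$,
\begin{equation}\label{eq:sim}
-\bar D(v)\le w_q(v)-q\cdot v^\downarrow\le\bar D(v)+2 .
\end{equation}

\smallskip\noindent{\sc Step 3:} $\E\bar D\le2\sqrt n$.

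By exchangeability, $A_y$ is a uniformly random set given its size $k$. For such a set $A$, let $X_j:=|A\cap[j]|-kj/n$. Given $A\cap[j]$, object $j+1$ lies in $A$ with probability $k/n-X_j/(n-j)$. Hence $X_j/(n-j)$ is a martingale for $j<n$.

Let $h:=\lfloor n/2\rfloor$. The hypergeometric variance formula gives $\E[X_h^2]/(n-h)^2\le1/(4(n-1))$. By Doob's $L^2$ inequality,
\[
\E\max_{j\le h}X_j^2\le n^2/(n-1)\le2n .
\]
Reversing the labels gives the same bound for $j\ge n-h$. Therefore $\E\,D(A)^2\le4n$.

\smallskip\noindent{\sc Step 4: The menu.}
Let $(q,t)$ be IC and IR in the identical-objects model, with utility $u$. By IC, $t\ge-u(0)$. Let $P(S)$ be the infimum of $t(y)$ over types $y$ whose quotas, computed from $q(y)$, allow $S$. Replace $P(\emptyset)$ by $\min\{0,P(\emptyset)\}$. There are finitely many quota vectors, so $P$ and its positive multiples are finite menus of nested-quota plans.

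Let $S^\circ$ be the best bundle under the quotas of $v^\downarrow$, and let $T^\circ:=t(v^\downarrow)$. By (\ref{eq:sim}), IC and IR,
\[
\max_S\,[v(S)-P(S)]\le u(v^\downarrow)+\bar D+2,\qquad v(S^\circ)-T^\circ\ge u(v^\downarrow)-\bar D .
\]
Apply Lemma~\ref{le:disc} with $e=2\bar D+2$. Since $\E e\le6\sqrt n$, the loss is at most $2\sqrt6\,n^{3/4}<5n^{3/4}$.\qed

\pf{Theorem \ref{th:bs}(i)} The example is patterned on a three-type example of Hart and Reny (2015). There are three equally likely classes. In class $A$ all values are $1/3$. In class $B$ a uniformly random half of the values are $2/3$ and the rest are $0$. In class $C$ all values are $1$.

Measure quantities in units of $n/2$ and money in units of $n/6$. In the identical-objects model, the three types have marginal values $(1,1)$, $(2,0)$ and $(3,3)$. Give them the allocations $(1/4,1/4)$, $(1,0)$ and $(1,1)$, at prices $1/2$, $2$ and $5$. This is IC and IR, and it earns $5/2$.

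Under bundle-size pricing, let the classes buy quantities $k_A,k_B,k_C\in[0,2]$, with payoffs $u_A,u_B,u_C\ge0$. Put $g:=\min\{k_B,1\}$. The three payments are at most $k_A$, $2g-u_B$ and $6-u_C$. By IC,
\[
u_C\ge2k_A,\qquad u_C\ge u_B+g,\qquad u_B\ge2\min\{k_A,1\}-k_A .
\]
If $k_A\le1$, the payments sum to at most $6+g+k_A-2u_B\le7$. If $k_A>1$, they sum to at most $k_A+2+6-2k_A<7$. So bundle-size pricing earns at most $7/3$.

In the original units, $\Rev^{\rm id}-\BSRev\ge n/36$. Now apply Theorem~\ref{th:ex}.\qed

\pf{Theorem \ref{th:bs}(ii)} The ratio does not depend on the scale of values, so we allow values above $1$. Choose disjoint groups of objects $G_1,\ldots,G_d$, each of size $L:=\lfloor n/d\rfloor\ge5d^2$. For $\sigma\in\{0,1\}^d$, let
\[
\ell_g(\sigma):=\frac{2(d-g)+1+\sigma_g}{2d},\qquad\Lambda(\sigma):=\sum_g\big(2(d-g)+1\big)\sigma_g .
\]
Then $1\ge\ell_1(\sigma)>\cdots>\ell_d(\sigma)\ge1/(2d)$. List the strings as $\sigma^1,\ldots,\sigma^{2^d}$, in nondecreasing order of $\Lambda$.

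State $k$ has probability $2^{-k}/Z$, where $Z\in[1/2,1)$ is the normalizing constant. In state $k$, the $n$ values are i.i.d.\ and uniform on $\{2^k\ell_g(\sigma^k):1\le g\le d\}$.

For $p>0$ we have $\Pr[v(N)\ge p]\le\Pr[2^k\ge p/n]\le4n/p$. Each of the $n$ bundle sizes therefore earns at most $4n$, and $\BSRev\le4n^2$.

Let $j_g:=\lfloor L(g-1/2)/d\rfloor$, so that $1\le j_g<L$. Plan $k$ costs $2^k/(4d)$. It allows any bundle with at most $j_g+\sigma^k_g$ objects from each $G_g$, and none from outside the groups.

In state $k$, call group $g$ {\sl good} if its $(j_g+1)$st highest value is $2^k\ell_g(\sigma^k)$. This happens if at most $L(g-1/2)/d$ of its objects take one of the $g-1$ highest possible values, and more than $L(g-1/2)/d$ take one of the $g$ highest. By (R1), each condition fails with probability at most $e^{-L/(2d^2)}\le e^{-5/2}<1/8$. The groups are independent, so all are good with probability at least $(3/4)^d$.

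On this event, the value of plan $k$ exceeds that of any plan $l<k$ by
\[
2^k\sum_g(\sigma_g^k-\sigma_g^l)\,\ell_g(\sigma^k)=\frac{2^k}{2d}\Big[\Lambda(\sigma^k)-\Lambda(\sigma^l)+\#\{g:\sigma^k_g=1,\ \sigma^l_g=0\}\Big].
\]
The set in braces is nonempty, for otherwise $\sigma^l\ge\sigma^k$ and $\Lambda(\sigma^l)>\Lambda(\sigma^k)$. The difference is therefore at least $2^k/(2d)$, which is twice the fee. The value of plan $k$ itself is also at least $2^k/(2d)$. So the buyer strictly prefers plan $k$ to every cheaper plan and to buying nothing. She pays at least $2^k/(4d)$, and
\[
\DRev\ \ge\ \sum_{k=1}^{2^d}2^{-k}\Big(\frac34\Big)^d\frac{2^k}{4d}\ =\ \frac{(3/2)^d}{4d}.
\]
Dividing by $4n^2$ gives the result.\qed

\pf{Theorem \ref{th:auc}} After a change on a null set, $[0,1]$ can be partitioned into finitely many intervals of positive length on which every $x_i^b(\om,\cdot)$ is constant. Call them cells.

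A {\sl reduced auction} specifies fees $T^b(\om^b)$ and probabilities $\alpha_i^b\ge0$ with $\sum_b\alpha_i^b\le1$. The probabilities for object $i$ depend on all the states and on $z_i^1,\ldots,z_i^B$. We require that $T^b$ and the interim rules $a_i^b(\om^b,z_i^b):=\E[\alpha_i^b\,|\,\om^b,z_i^b]$ form a reduced mechanism for each $b$. Averaging $\alpha$ over cells preserves these requirements, so we take $\alpha$ to be constant on cells. Let $\hat V\le n$ be the maximum of $\sum_b\E\,T^b$. For $B=1$ we have $\hat V=V$.

\smallskip\noindent{\sc Step 1:} $\Rev\le\hat V$.

Given a Bayesian IC and interim IR auction, let $\alpha_i^b$ be the probability that $b$ receives $i$, conditional on all the states and on $z_i^1,\ldots,z_i^B$. Let $T^b$ be her expected payment given $\om^b$. Each buyer's interim mechanism is IC and IR. The proof of Lemma~\ref{le:up}, applied to it, shows that $(\alpha,T)$ is a reduced auction with the same revenue.

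\smallskip\noindent{\sc Step 2:} $\hat V=V^*$.

Let $\mathcal A$ be the polytope of feasible $\alpha$ whose interim rules are nondecreasing in $z$. Fix $\alpha\in\mathcal A$ and a buyer, and drop the superscript. The best fees minimize $\sum_\om\pi(\om)U(\om)$ subject to $U\ge0$ and
\[
U(\om')-U(\om)\ge\langle x(\om')-x(\om),a(\om)\rangle\qquad\forall\,\om,\om'.
\]
By linear-programming duality, the minimum is the supremum over flows of
\[
\sum_{\om',\om}\lambda(\om',\om)\,\langle x(\om')-x(\om),a(\om)\rangle .
\]
Both are infinite if the constraints are infeasible. Using (\ref{eq:vv}), and then the minimax theorem for the compact set $\mathcal A$,
\[
\hat V=\max_{\alpha\in\mathcal A}\ \inf_\lambda\ \E\sum_{i,b}\varphi_i^b\alpha_i^b=\inf_\lambda\ \max_{\alpha\in\mathcal A}\ \E\sum_{i,b}\varphi_i^b\alpha_i^b .
\]
By the ironing argument of Myerson (1981, Section 6), $\int\varphi a\le\int\bar\varphi a$ for every nondecreasing $a$. Equality holds if $a$ is a function of $\bar\varphi$. Hence the inner maximum is attained by giving each object to the buyer with the highest positive $\bar\varphi_i^b$, with ties broken by index. This proves the step.

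\smallskip\noindent{\sc Step 3: Implementation.}

We use the matching method of Hartline, Kleinberg and Malekian (2011), with discounts as in Daskalakis and Weinberg (2012) and Rubinstein and Weinberg (2015). Fix an optimal reduced auction, a number $\eta\in(0,1)$, and a buyer.

A {\sl surrogate} $\xi$ is a state together with a cell for each object. Let $G$ be the distribution of the surrogate induced by $(\om,z)$, and let $F$ be the buyer's prior. Write $a(\xi)\in[0,1]^n$ and $T(\xi)$ for the surrogate's interim allocation and fee. Choose $\gamma(v,\xi)\ge0$, with marginals at most $F$ and $G$, to maximize
\[
\sum_{v,\xi}\gamma(v,\xi)\big[v\cdot a(\xi)-(1-\eta)T(\xi)\big].
\]
Duality gives numbers $f(v)\ge0$ and $g(\xi)\ge0$ with
\[
f(v)\ge v\cdot a(\xi)-(1-\eta)T(\xi)-g(\xi).
\]
Equality holds whenever $\gamma(v,\xi)>0$. Moreover, $f(v)=0$ whenever $\sum_\xi\gamma(v,\xi)<F(v)$.

The auction runs as follows. A buyer who reports $v$ is {\sl served} through surrogate $\xi$ with probability $\gamma(v,\xi)/F(v)$. With the remaining probability she is unserved, and her surrogate is drawn in proportion to the unmatched mass of $G$. The rule $\alpha$ is applied to the surrogates. A served buyer receives her surrogate's objects and pays $(1-\eta)T(\xi)+g(\xi)$. An unserved buyer receives and pays nothing.

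Under truthful reporting, the surrogates are independent and each has its buyer's distribution $G$. So type $v$ obtains $f(v)$ from the truth and at most $f(v)$ from any report. The auction is therefore Bayesian IC and interim IR. It collects at least $(1-\eta)\sum\gamma T$ from this buyer.

\smallskip\noindent{\sc Step 4: Revenue.}

Matching $x(\om,z)$ with the surrogate of the same $(\om,z)$ is feasible. Hence
\begin{equation}\label{eq:m1}
\sum\gamma\,[v\cdot a-T]+\eta\sum\gamma\,T\ \ge\ \E\,U+\eta\,\E\,T .
\end{equation}
Extend $\gamma$ by drawing $(\om',z')$ from its conditional distribution given $v$, and $(\om,z)$ from its conditional distribution given $\xi$. Each of these pairs then has a marginal bounded above by the product of $\pi$ and the uniform distribution. Draw $\theta$ independently.

By (\ref{eq:tau}), $v\cdot a(\xi)=\E_\theta\,v(S(\om,z))$ almost everywhere. By (\ref{eq:key}),
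\[
v(S(\om,z))-T(\om)\le\big[U(\om')+s(\om')+M(\om',z',\theta)\big]+\big[s(\om)+O(\om,S(\om,z))\big].
\]
Both brackets are nonnegative, so we may bound their integrals by using the full marginals. Lemma~\ref{le:key} gives
\[
\sum\gamma\,[v\cdot a-T]\le\E\,U+\bar e,\qquad\bar e:=\sqrt{2nH}+1.26\sqrt n\le1.9\sqrt{n(1+H)} .
\]
Together with (\ref{eq:m1}), this yields $\sum\gamma T\ge\E\,T-\bar e/\eta$. Summing over buyers,
\[
\Rev\ \ge\ (1-\eta)(\hat V-B\bar e/\eta)\ \ge\ \hat V-\eta n-B\bar e/\eta .
\]
If $B\bar e<n$, take $\eta=\sqrt{B\bar e/n}$ to obtain $\Rev\ge\hat V-2\sqrt{nB\bar e}$. If $B\bar e\ge n$, this bound is trivial. Finally, $2\sqrt{1.9}<3$.\qed

\pf{Corollary \ref{co:ord}} Set $\lambda^b(k+1,k)=\Pr[\om^b>k]$, with all other entries zero. This is a flow. It produces the stated virtual values, which need no ironing. Hence $V^*$ is at most the stated sum.

Conversely, give each object to the buyer with the highest positive virtual value, with ties broken by index. The interim rules are nondecreasing in $k$ and in $z$. For each buyer, set $U(1)=0$ and
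\[
U(k+1)=U(k)+\langle x(k+1)-x(k),a(k)\rangle .
\]
Since $x$ and $a$ are nondecreasing in the state, $U\ge0$ and $U(k)-U(j)\ge\langle x(k)-x(j),a(j)\rangle$ for all $j,k$. The fees $T(k)=\langle x(k),a(k)\rangle-U(k)$ therefore define a reduced auction. Its revenue is $\E\sum_{i,b}\varphi_i^b\alpha_i^b$, which is the stated sum.\qed

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Armstrong, M. (1999). Price discrimination by a many-product firm. {\it Review of Economic Studies} 66.

Babaioff, M., S. Dobzinski and R. Kupfer (2023). Simplicity in auctions revisited: the primitive complexity. {\it EC}; arXiv:2207.09853.

Babaioff, M., N. Immorlica, B. Lucier and S. M. Weinberg (2020). A simple and approximately optimal mechanism for an additive buyer. {\it Journal of the ACM} 67.

Babaioff, M., N. Nisan and A. Rubinstein (2018). Optimal deterministic mechanisms for an additive buyer. {\it EC}; arXiv:1804.06867.

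Bakos, Y. and E. Brynjolfsson (1999). Bundling information goods: pricing, profits, and efficiency. {\it Management Science} 45.

Balcan, M.-F., A. Blum, J. Hartline and Y. Mansour (2008). Reducing mechanism design to algorithm design via machine learning. {\it Journal of Computer and System Sciences} 74.

Ball, I. and D. Kattwinkel (2023). Quota mechanisms: finite-sample optimality and robustness. Working paper.

Bateni, M., S. Dehghani, M. Hajiaghayi and S. Seddighin (2015). Revenue maximization for selling multiple correlated items. {\it ESA}.

Bikhchandani, S. and D. Mishra (2022). Rank-preserving multidimensional mechanisms: an equivalence between identical-object and heterogeneous-object models. arXiv:2209.10137.

Boucheron, S., G. Lugosi and P. Massart (2013). {\it Concentration Inequalities}. Oxford University Press.

Briest, P., S. Chawla, R. Kleinberg and S. M. Weinberg (2015). Pricing lotteries. {\it Journal of Economic Theory} 156.

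Cai, Y., N. Devanur and S. M. Weinberg (2016). A duality based unified approach to Bayesian mechanism design. {\it STOC}.

Cai, Y. and A. Oikonomou (2021). On simple mechanisms for dependent items. {\it EC}; arXiv:2106.10814.

Chen, Y.-C., W. He, J. Li and Y. Sun (2019). Equivalence of stochastic and deterministic mechanisms. {\it Econometrica} 87.

Chu, C. S., P. Leslie and A. Sorensen (2011). Bundle-size pricing as an approximation to mixed bundling. {\it American Economic Review} 101.

Courty, P. and H. Li (2000). Sequential screening. {\it Review of Economic Studies} 67.

Daskalakis, C. and S. M. Weinberg (2012). Symmetries and optimal multi-dimensional mechanism design. {\it EC}.

Edmonds, J. (1971). Matroids and the greedy algorithm. {\it Mathematical Programming} 1.

Es\H{o}, P. and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. {\it Review of Economic Studies} 74.

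Giannakopoulos, Y. and J. Hahn (2026). On the power of determinism in multi-item auctions. arXiv:2609.35711.

Hart, S. and N. Nisan (2017). Approximate revenue maximization with multiple items. {\it Journal of Economic Theory} 172.

Hart, S. and N. Nisan (2019). Selling multiple correlated goods: revenue maximization and menu-size complexity. {\it Journal of Economic Theory} 183.

Hart, S. and N. Nisan (2025). The root of revenue continuity. arXiv:2507.15735.

Hart, S. and P. Reny (2015). Maximal revenue with multiple goods: nonmonotonicity and other observations. {\it Theoretical Economics} 10.

Hartline, J., R. Kleinberg and A. Malekian (2011). Bayesian incentive compatibility via matchings. {\it SODA}.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\it Journal of the American Statistical Association} 58.

Jackson, M. and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. {\it Econometrica} 75.

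Li, C. T. and A. El Gamal (2018). Strong functional representation lemma and applications to coding theorems. {\it IEEE Transactions on Information Theory} 64.

Manelli, A. and D. Vincent (2006). Bundling as an optimal selling mechanism for a multiple-good monopolist. {\it Journal of Economic Theory} 127.

Marton, K. (1986). A simple proof of the blowing-up lemma. {\it IEEE Transactions on Information Theory} 32.

Myerson, R. (1981). Optimal auction design. {\it Mathematics of Operations Research} 6.

{\it The optimality of the Straight-Jacket Auction} (2026). arXiv:2612.34781.

Rubinstein, A. and S. M. Weinberg (2015). Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. {\it EC}.

Wyner, A. (1975). The common information of two dependent random variables. {\it IEEE Transactions on Information Theory} 21.
\endgroup

\end{document}
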